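\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Nn}{\mathcal N}
\newcommand{\db}{\overline\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Divisors of finite area on weakly pseudoconvex domains]
{Divisors of finite area and bounded holomorphic functions on weakly pseudoconvex domains in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two results about smoothly bounded pseudoconvex domains in $\C^2$. First, on a domain of finite type, every plurisubharmonic function of finite Riesz mass lies below the real part of a holomorphic function. Hence every principal divisor of finite area is the divisor of a bounded holomorphic function. This extends theorems of Berndtsson for the ball and of Arlebrink for strictly pseudoconvex domains.

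Second, the finite type hypothesis cannot be dropped. We construct a contractible smooth pseudoconvex domain containing a smooth curve of finite area which is not the divisor of any bounded holomorphic function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

In the unit disc, the Blaschke condition describes the zeros of bounded functions and of Nevanlinna functions alike. In several variables these two problems are different. Henkin \cite{He} and Skoda \cite{Sk} characterized the zero sets of the Nevanlinna class on strictly pseudoconvex domains. Chang--Nagel--Stein \cite{CNS} extended their theorem to domains of finite type in $\C^2$, and Khanh--Raich \cite{KR} treated some convex domains of infinite type. Sufficient conditions for the Hardy spaces were found in \cite{Va,Al,CD}. Much less is known about bounded functions. Berndtsson \cite{Be1} proved in 1980 that a divisor of finite area in the ball of $\C^2$ is defined by a bounded function, and that the analogous statement in $\C^3$ is false. Arlebrink \cite{Ar} extended the positive result to strictly pseudoconvex domains in $\C^2$ in 1993. To our knowledge, it has remained open whether the theorem holds for domains of finite type, or for all smooth pseudoconvex domains in $\C^2$. We answer both questions.

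Our notation is explained in Section~\ref{s:pre}. Smooth always means $C^\infty$. Divisors are effective, and their Euclidean area is counted with multiplicities. The first main result is the following.

\begin{theorem}\label{t:main}
Let $D\Subset\C^2$ be a smooth pseudoconvex domain of finite type. Let $u\not\equiv-\infty$ be a plurisubharmonic function on $D$ with $\int_D\Delta u<\infty$. Then there is $H\in\Oh(D)$ such that $u\le\re H$ on $D$.
\end{theorem}

A divisor whose class in $H^2(D,\mathbb Z)$ vanishes is the divisor of some $f\in\Oh(D)$. By the Lelong--Poincar\'e formula, its area is a constant multiple of $\int_D\Delta\log|f|$. Taking $u=\log|f|$ and passing to $fe^{-H}$, we obtain

\begin{corollary}\label{c:div}
Let $D$ be as in Theorem~\ref{t:main}. A divisor of finite area in $D$ is the divisor of a bounded holomorphic function if and only if its class in $H^2(D,\mathbb Z)$ is zero.
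\end{corollary}

This applies in particular to all bounded pseudoconvex domains in $\C^2$ with real-analytic boundary. Next, if $|F|^2\le\re H$, then $F/(1+H)$ and $1/(1+H)$ are bounded. So the choice $u=|F|^2$ gives

\begin{corollary}
Let $D$ be as in Theorem~\ref{t:main}. Every $F\in\Oh(D)$ with $\int_D|dF|^2<\infty$ is the quotient of a bounded holomorphic function by a zero-free bounded holomorphic function.
\end{corollary}

\begin{remark}
The proof has to overcome two difficulties. First, $D$ need not have holomorphic support functions. Near a point of type $k$, a curve reaching depth $t$ may have area of order $t^{2/k}$. We therefore need holomorphic functions with positive real part which grow like $t^{-2/k}$. We show that the sector method of Bedford--Forn\ae ss \cite{BF} can be made to yield an exponent larger than $1/2$ on every homogeneous model (Lemma~\ref{l:model}). This suffices, because $k\ge4$ at weakly pseudoconvex points.

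Second, a curve transversal to the boundary makes a comparable contribution at every scale, so one cannot add up estimates of absolute values. We deal with this by a maximum principle argument.
\end{remark}

The second main result shows that some hypothesis beyond smooth pseudoconvexity is needed.

\begin{theorem}\label{t:ex}
There are a contractible smooth pseudoconvex domain $D\Subset\C^2$ and a closed smooth complex curve $V\subset D$ of finite area such that $V$, taken with multiplicity one, is not the divisor of a bounded holomorphic function on $D$.
\end{theorem}

Section~\ref{s:pre} recalls Catlin's description of domains of finite type and derives a weighted estimate for $\db$. In Section~\ref{s:maj} we construct positive pluriharmonic functions. Section~\ref{s:jet} solves a Cousin problem with bounds on derivatives. Theorem~\ref{t:main} is proved in Section~\ref{s:proof}, and Theorem~\ref{t:ex} in Section~\ref{s:ex}.

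\section{Preliminaries}\label{s:pre}

\subsection{Notation}
Until the end of Section~\ref{s:proof}, $D\Subset\C^2$ is a smooth pseudoconvex domain of type at most $m$, where $m\ge4$. We fix a smooth defining function $r$ which equals the signed distance near $\partial D$, and put $\delta=-r$. For $x$ near $\partial D$, let $x_0$ be the nearest boundary point and $\nu$ the outer unit normal there. We put
\[
x_s=x_0-s\nu,\qquad 0\le s\le 2s_0,
\]
where $s_0>0$ is small and fixed. Thus $\delta(x_s)=s$. Let $\Pi_R=\{|Z|<R,\ |W|<R\}$. We write $f\lesssim g$ for $f\le Cg$, and $f\approx g$ if also $g\lesssim f$. Euclidean norms are denoted by $|\cdot|$. Norms of vectors and forms in the Bergman metric of $D$ are denoted by $\|\cdot\|$, and $\rho$ is the Bergman distance.

\subsection{Domains of finite type}
The following facts are taken from \cite{Ca}. For each $p$ near $\partial D$ there are polynomial coordinates $(z_p,w_p)$ on $\C^2$, centered at $p$, in which
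\begin{equation}\label{e:taylor}
r=r(p)+\re w_p+\sum_{l=2}^mP_{p,l}(z_p)+O\big(|z_p|^{m+1}+|z_pw_p|+|w_p|^2\big).
\end{equation}
These coordinate changes and their inverses have bounded degrees and coefficients. Each $P_{p,l}$ is a real homogeneous polynomial of degree $l$ without harmonic terms. If $A_l(p)$ is the largest modulus of its coefficients, then $\max_lA_l(p)\approx1$. Put
\begin{equation}\label{e:tau}
\tau(p,t)=\min_{2\le l\le m}\big(t/A_l(p)\big)^{1/l},\qquad \tau(x)=\tau(x,\delta(x)).
\end{equation}
For $t\le1\le R$ we have $t^{1/2}\lesssim\tau(p,t)\lesssim t^{1/m}$ and
\[
R^{-1/2}\tau(p,t)\le\tau(p,t/R)\le R^{-1/m}\tau(p,t).
\]
Let $\Phi_{p,t}$ be the inverse of the map $(Z,W)=(z_p/\tau(p,t),\,w_p/t)$.

\begin{theorem}[Catlin \cite{Ca}]\label{t:cat}
Fix $R>0$. For small $t$ the following hold.
\begin{enumerate}
\item[(a)] $\tau(x,t)\approx\tau(p,t)$ for $x\in\Phi_{p,t}(\Pi_R)$.
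\item[(b)] $\|\xi\|\approx|\xi|/\tau(x)+|\partial r(\xi)|/\delta(x)$ for vectors $\xi$ at points $x\in D$ near $\partial D$.
\item[(c)] There is a smooth function $\lambda_t$ on $D$ with $|\lambda_t|\le1$ whose complex Hessian is $\gtrsim|\xi|^2/\tau(x,t)^2+|\partial r(\xi)|^2/t^2$ at the points where $\delta(x)<t$.
\end{enumerate}
\end{theorem}

By \eqref{e:taylor} we have, in $C^2(\Pi_R)$,
\begin{equation}\label{e:scale}
t^{-1}\big(r\circ\Phi_{p,t}-r(p)\big)=\re W+t^{-1}\sum_lP_{p,l}\big(\tau(p,t)Z\big)+O(t^{1/m}).
\end{equation}
Hence, on $\Phi_{p,t}(\Pi_R)$,
\begin{equation}\label{e:norm}
|dZ(\xi)|+|dW(\xi)|\approx|\xi|/\tau(p,t)+|\partial r(\xi)|/t.
\end{equation}

For $x\in D$ near $\partial D$ put $\Phi_x=\Phi_{x,c_0\delta(x)}$, with $c_0$ so small that $\delta\approx\delta(x)$ on $\Phi_x(\Pi_4)$. For the other $x\in D$, let $\Phi_x$ be a fixed small dilation followed by translation to $x$, and put $\tau(x)=1$. By Theorem~\ref{t:cat} and \eqref{e:norm}, the Bergman metric is uniformly equivalent to the Euclidean metric in the charts $\Phi_x|_{\Pi_4}$. Also $\log\delta$ is Lipschitz for $\rho$, and $\delta\|\xi\|\lesssim|\xi|\lesssim\delta^{1/m}\|\xi\|$.

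Choose a $\rho$-separated set $\{p_i\}$ such that the sets $\Phi_{p_i}(\Pi_{1/16})$ cover $D$. The sets $\Phi_{p_i}(\Pi_1)$ have bounded overlap, two of them which meet have comparable volumes, and a Bergman ball of radius $n$ contains at most $e^{C(n+1)}$ of the $p_i$. Let $\{\theta_i\}$ be a partition of unity with $\operatorname{supp}\theta_i\subset\Phi_{p_i}(\Pi_{1/8})$ and $\|d\theta_i\|+\|\partial\db\theta_i\|\lesssim1$. Fix $\rho_1>0$ such that the $2\rho_1$-neighborhood of $\operatorname{supp}\theta_i$ lies in $\Phi_{p_i}(\Pi_{1/4})$, and put $B_x=\{\rho(x,\cdot)<\rho_1\}$. This set contains a Euclidean ball about $x$ of radius $\approx\delta(x)$.

For $\zeta\in\partial D$ put
\[
J_\zeta=|w_\zeta|+\sum_lA_l(\zeta)|z_\zeta|^l .
\]
On $D$ we have $\delta+|x-\zeta|^m\lesssim J_\zeta\lesssim|x-\zeta|$. If the minimum defining $\tau(\zeta,t)$ is attained at $l=k$, then in the coordinates of $\Phi_{\zeta,t}$
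\begin{equation}\label{e:J}
|W|+|Z|^k\le J_\zeta/t\le|W|+\sum_l|Z|^l.
\end{equation}

\begin{lemma}\label{l:J}
In the sense of local Lipschitz constants, $\|dJ_\zeta\|\lesssim J_\zeta\,(\delta/J_\zeta)^{1/m}$ on $D$.
\end{lemma}

\begin{proof}
Let $t=J_\zeta(x)$, and let $\xi$ be a vector at $x$ with $\|\xi\|=1$. If $t$ is not small, use $|\xi|\lesssim\delta^{1/m}$. Otherwise $x\in\Phi_{\zeta,t}(\Pi_2)$, so $|\xi|\lesssim\tau(x)\lesssim(\delta/t)^{1/m}\tau(\zeta,t)$. Since $|\partial r(\xi)|\lesssim\delta$, \eqref{e:norm} gives
$|dJ_\zeta(\xi)|\lesssim t(|dZ(\xi)|+|dW(\xi)|)\lesssim t(\delta/t)^{1/m}$.
\end{proof}

\subsection{The $\db$-equation}
Kohn's Sobolev estimates \cite{Ko} and the Sobolev embedding theorem give an integer $l_0$ with the following property. For each $\db$-closed $(0,1)$-form $\alpha\in C^{l_0}(\overline D)$ there is $v$ with
\begin{equation}\label{e:kohn}
\db v=\alpha,\qquad |v|_{C^2(\overline D)}\lesssim|\alpha|_{C^{l_0}(\overline D)}.
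\end{equation}

\begin{definition}
A positive function $b$ on $D$ is an \emph{$A$-weight} if $\log b$ is $A$-Lipschitz for $\rho$. It is a \emph{weight} if it is an $A$-weight for some $A$.
\end{definition}

Every weight has \emph{polynomial growth}, that is, it is $O(\delta^{-C})$ for some $C$.

\begin{lemma}\label{l:dbar}
Given $A$, the following holds for all sufficiently large $M$. If $b$ is an $A$-weight and $\alpha$ is a smooth $\db$-closed $(0,1)$-form on $D$ with $\delta^M\|\alpha\|\le b$, then $\db v=\alpha$ has a solution with $\delta^M|v|\le Cb$. Here $C$ depends only on $D$, $A$ and $M$.
\end{lemma}

\begin{proof}
Near $\partial D$ put
\[
\varphi=\max_{k\ge k_0}\big(k\log2+\lambda_{2^{-k}}+20\cdot2^kr\big),
\]
with $k_0$ large. Only indices with $2^k\delta\in[10^{-3},1/2]$ can attain the maximum. So $\varphi=-\log\delta+O(1)$. By pseudoconvexity, the complex Hessian of $r$ is at least $-C(\delta|\xi|^2+|\xi||\partial r(\xi)|)$. For these indices, $2^k$ times this quantity is $O(\tau)\|\xi\|^2$. By Theorem~\ref{t:cat}, the Hessian of $\varphi$ is therefore $\gtrsim\|\xi\|^2$ near $\partial D$. We take the maximum with $|x|^2+C$ and apply Richberg's smoothing. This gives a smooth $\varphi$ with both properties on all of $D$.

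We now use the device of Berndtsson--Charpentier \cite{BC}. Let $D'\Subset D$ be pseudoconvex, and let $v$ be the solution of least norm in $L^2(D',e^{-2M\varphi})$. Fix $x$ with $\Phi_x(\Pi_1)\subset D'$ and put $g=-L\sum_i\rho(x,p_i)\theta_i$. Then $g=-L\rho(x,\cdot)+O(L)$ and $\|dg\|+\|\partial\db g\|\lesssim L$. The function $ve^g$ is orthogonal to the holomorphic functions in $L^2(D',e^{-2M\varphi-g})$. For $M\gg L^2$, H\"ormander's estimate \cite{Ho} gives
\[
\int_{D'}|v|^2e^{g-2M\varphi}\le\frac CM\int_{D'}\|\alpha+v\db g\|^2e^{g-2M\varphi},
\]
and the term $v\db g$ can be absorbed on the left. If $L$ is large in terms of $A$, it follows that
\[
\int_{\Phi_x(\Pi_1)}\delta^{2M}|v|^2\lesssim\int_Db^2e^{-L\rho(x,\cdot)}\lesssim b(x)^2\operatorname{vol}\Phi_x(\Pi_1).
\]
The interior estimate for $\db$ in the chart $\Phi_x$ yields $\delta(x)^M|v(x)|\lesssim b(x)$. Let $D'$ exhaust $D$ and use Montel's theorem.
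\end{proof}

\section{Uniform estimate of pluriharmonic majorants}\label{s:maj}

Fix $o\in D$. For a function $f\ge0$ on $D$ put
\[
\Nn(f)=\inf\{\re H(o):\ H\in\Oh(D),\ \re H\ge f\}\in[0,\infty].
\]
Then $\Nn$ is monotone and positively homogeneous, and $\Nn(f)\ge f(o)$. By Harnack's inequality it is countably subadditive. The goal of this section is to estimate $\Nn$ on the functions
\[
\psi_{\zeta,t}=(1+J_\zeta/t)^{-2},\qquad\zeta\in\partial D,\quad 0<t\le1.
\]

We start with the homogeneous models. The enlargement of the model and the passage to a Riemann surface of sectors go back to Bedford--Forn\ae ss \cite{BF}; see also \cite{FS}. What matters here is the bound $\eta>1/2$.

\begin{lemma}\label{l:model}
Let $P$ be a homogeneous subharmonic polynomial of degree $k\ge4$ which is not harmonic, and let $N=|W|+|Z|^k$. There are $c\in(0,1)$, $\eta\in(1/2,1)$ and a holomorphic function $f$ on $\{\re W+P(Z)<cN\}$ such that $\re f\approx|f|\approx N^{-\eta}$.
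\end{lemma}

\begin{proof}
Write $P=|Z|^kp_0(\arg Z)$. The trigonometric polynomial $p_0''+k^2p_0\ge0$ has finitely many zeros on the circle. Choose a smooth periodic $p_1>0$ with $p_1''+k^2p_1<0$ at these zeros. For small $\varepsilon>0$, the function $p=p_0-\varepsilon p_1$ satisfies $p''+k^2p>0$. So $\tilde r=\re W+|Z|^kp(\arg Z)$ is a plurisubharmonic function of class $C^3$. The domain $\Omega=\{\tilde r<0\}$ is contractible, and it is strictly pseudoconvex at the boundary points with $Z\ne0$.

Let $\sigma_s(Z,W)=(e^{s/k}Z,e^sW)$ for $s\in\C$. For $x\in\Omega$, the function $y(t)=\tilde r(\sigma_{it}x)$ satisfies $y''+y\ge0$. Hence
\[
y(t)+y(t+\pi)=\int_0^\pi(y''+y)(t+t')\sin t'\,dt'\ge0.
\]
So the component $(-T_-(x),T_+(x))$ of $\{y<0\}$ containing $0$ has length at most $\pi$. On this interval $y$ is strictly convex. Thus $y'\neq0$ at its ends, and $T_\pm$ are of class $C^3$. Near $(x,iT_+(x))$, the set $\{(x',s):\im s<T_+(x')\}$ coincides with the pseudoconvex set $\{\tilde r(\sigma_sx')<0\}$. Therefore $-T_+$ is plurisubharmonic. Likewise $T_-$ is plurisuperharmonic.

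The sets $\{\sigma_sx:-T_-(x)<\im s<T_+(x)\}$ are the leaves of a holomorphic foliation of $\Omega$. Each leaf meets the real surface $\{T_+=T_-,\ |W|^2+|Z|^{2k}=1\}$ exactly once and transversally. So the leaf space is a Hausdorff Riemann surface. Call a function $\ell$ \emph{equivariant} if $\ell(\sigma_sx)=\ell(x)+\im s$ along the leaves. Both $-T_+$ and $T_-$ are equivariant. Over a small disc in the leaf space, restriction to a holomorphic section identifies the equivariant plurisubharmonic functions with the subharmonic functions on the disc. Perron's method therefore applies. It shows that the supremum $\ell$ of all equivariant plurisubharmonic functions below $T_-$ is pluriharmonic. We have
\[
-T_+\le\ell\le T_-,\qquad\text{and so}\qquad|\ell|<\pi\quad\text{on }\Omega.
\]

At $(0,-1)$ we have $T_\pm=\pi/2$. We claim that $|\ell(0,-1)|<\pi/2$. Otherwise the strong maximum principle shows that $T_+$ or $T_-$ is pluriharmonic. But near $(0,-1)$ the level set $\{T_\pm=\pi/2\}$ is $\sigma_{\mp i\pi/2}(\partial\Omega)$, which is not Levi-flat. This proves the claim.

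Write $\ell=\im L$ with $L\in\Oh(\Omega)$. Then $L(\sigma_sx)=L(x)+s$ along the leaves. On
\[
\Gamma=\{|\arg(-W)|<3\pi/4,\ |Z|^k<\varepsilon'|W|\}
\]
use the coordinates $s=\log(-W)$ and $\xi=Ze^{-s/k}$. If $\varepsilon'$ is small, each slice $\xi=\text{const}$ of $\Omega\cap\Gamma$ is a horizontal strip containing the real axis. So the formula $L=s+L(\xi,-1)$ extends $L$ to $\Omega\cup\Gamma$.

The set $\{\re W+P\le0,\ N=1\}$ lies in $\Omega$, except for the points $(0,\pm i)\in\Gamma$. At these points $|\im L|<\pi$ by the claim. By compactness and homogeneity, there is $c>0$ such that $L$ is defined on $\{\re W+P<cN\}$ and satisfies $|\im L|\le\pi-c$ and $\re L=\log N+O(1)$ there. Take $f=e^{-\eta L}$, where $1/2<\eta<1$ and $\eta(\pi-c)<\pi/2$.
\end{proof}

Next we pass from local functions to global ones. In the following two lemmas we identify $\Pi_3$ with $\Phi_{\zeta,t}(\Pi_3)$, and put
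\[
S_c=\{r<ct\}\cap(\Pi_3\setminus\overline{\Pi}_1).
\]
Fix $\chi\in C_0^\infty(\Pi_2)$ with $0\le\chi\le1$ and $\chi=1$ on $\Pi_{3/2}$.

\begin{lemma}\label{l:cut}
Let $c>0$ and let $t$ be small. Suppose that $f$ is holomorphic on $(D\cap\Pi_3)\cup S_c$ and that $|f|\le1$ on $S_c$. Then there is $F\in\Oh(D)$ with $|F-\chi f|\le C\psi_{\zeta,t}$, where $C$ depends only on $D$ and $c$.
\end{lemma}

\begin{proof}
The form $\alpha=f\db\chi$ is $\db$-closed on $\{r<ct\}$. Let $\nu$ be the outer normal at $\zeta$. Take $s=c't$ with $c'$ small, so that $\alpha'=\alpha(\cdot+s\nu)$ is defined on $D$. On its support we have $\delta\lesssim J_\zeta\lesssim t$. If $\|\xi\|=1$ at a point $x$ of this support, then $|\xi|\lesssim\tau(\zeta,t)$, and $|\partial r(\xi)|\lesssim t$ both at $x$ and at $x+s\nu$. So $\|\alpha'\|\lesssim1$ by \eqref{e:norm}.

By Lemma~\ref{l:J}, $b=(1+J_\zeta/t)^{-l_0-2}$ is an $A$-weight with $A$ independent of $\zeta$ and $t$. Lemma~\ref{l:dbar} gives $v$ with $\db v=\alpha'$ and $|v|\lesssim(t/\delta)^Mb$. Let $U$ be a ball of small fixed radius about $\zeta$. For $x$ within distance $c''t$ of $\overline D\cap U$ we have $\delta(x-s\nu)\gtrsim t$. So $v'=v(\cdot-s\nu)$ satisfies $\db v'=\alpha$ and $|v'|\lesssim b$ there.

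Let $\chi_1\in C_0^\infty(U)$ equal $1$ on the concentric ball of half the radius. Near the support of $d\chi_1$, the function $v'$ is holomorphic and $O(t^{l_0+2})$. Cauchy's estimates give $|v'\db\chi_1|_{C^{l_0}(\overline D)}\lesssim t^2$. By \eqref{e:kohn} there is $v''$ with $\db v''=v'\db\chi_1$ and $|v''|\lesssim t^2\lesssim\psi_{\zeta,t}$. Put $F=\chi f-\chi_1v'+v''$.
\end{proof}

\begin{lemma}\label{l:step}
The following holds if $R_0$ is large enough. Let $t<1/R_0$, and suppose that the minimum defining $\tau(\zeta,t')$ is attained at the same index $k$ for all $t'\in[t/R_0,R_0t]$.
\begin{enumerate}
\item[(i)] If $k=2$, then $\Nn(\psi_{\zeta,t/R})\lesssim R^{-1}\Nn(\psi_{\zeta,t})$ for all $R\ge1$.
\item[(ii)] If $k>2$, then $k\ge4$, and $\Nn(\psi_{\zeta,t/R})\le R^{-1/2}\Nn(\psi_{\zeta,t})$ for some $R\in[2,R_0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit $\zeta$ from the notation. Using the hypothesis at $t'=R_0^{\pm1}t$, we get
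\begin{equation}\label{e:pure}
A_k\tau(t)^k=t,\qquad A_l\tau(t)^l\le R_0^{-1/m}t\quad(l\ne k).
\end{equation}
Suppose that $f_R$ is holomorphic on $(D\cap\Pi_3)\cup S_c$ and that, for some $\eta\le1$,
\begin{equation}\label{e:fR}
|f_R|\lesssim1\ \text{ on }S_c,\qquad\psi_{t/R}\lesssim R^{-\eta}(\re f_R+1)\ \text{ on }D\cap\Pi_3.
\end{equation}
By \eqref{e:J}, $\psi_t\approx1$ on $\Pi_2$, and $\psi_{t/R}\le4R^{-2}\psi_t$ outside $\Pi_1$. With $F$ from Lemma~\ref{l:cut}, we obtain $\psi_{t/R}\lesssim R^{-\eta}(\re F+C\psi_t)$ on $D$. Since $|F(o)|\lesssim\psi_t(o)\le\Nn(\psi_t)$, it follows that
\begin{equation}\label{e:gain}
\Nn(\psi_{t/R})\lesssim R^{-\eta}\Nn(\psi_t).
\end{equation}

(i) We may assume that $R\ge8$. By \eqref{e:taylor}, \eqref{e:pure} and pseudoconvexity,
\[
\big|r/t-\re W-|Z|^2\big|\le(|Z|^2+|W|^2)/100\quad\text{on }\Pi_3.
\]
Put $f_R=(R^{-1}-W)^{-1}$. On $S_{1/8}$ we have $|W|\ge1/4$, so $|f_R|\le8$. On $D\cap\Pi_3$ we have $\re W\le|W|^2/100$. Hence $|R^{-1}-W|^2\ge R^{-2}+|W|^2/2$ there, and
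\[
\re f_R=\frac{R^{-1}-\re W}{|R^{-1}-W|^2}\ge R(1+R|W|)^{-2}-1\ge R\psi_{t/R}-1.
\]
So \eqref{e:fR} holds with $\eta=1$.

(ii) Suppose that the assertion fails for a sequence of triples $(R_0,\zeta,t)$ with $R_0\to\infty$. By \eqref{e:scale} and \eqref{e:pure}, along a subsequence $k$ is constant and $r/t\to\re W+P(Z)$ in $C^2(\Pi_3)$. Here $P\ne0$ is homogeneous of degree $k$ and has no harmonic terms. Pseudoconvexity passes to the limit, so $P$ is subharmonic. Thus $k$ is even, and $k\ge4$.

Take $c,\eta,f,N$ from Lemma~\ref{l:model}. Fix $R\ge2$, and put $f_R=f(Z,W-1/R)$ and $N_R=N(Z,W-1/R)$. Then $|N_R-N|\le1/R$. Far enough along the sequence, $\re W+P<cN/2+1/(2R)$ on $(D\cap\Pi_3)\cup S_{c/4}$. Consequently $\re W-1/R+P<cN_R$, so $f_R$ is defined on this set. On $S_{c/4}$ we have $N_R\ge1/2$. Moreover, by \eqref{e:J},
\[
\psi_{t/R}\le(1+RN)^{-\eta}\le R^{-\eta}N_R^{-\eta}\lesssim R^{-\eta}\re f_R.
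\]
Thus \eqref{e:gain} holds far enough along the sequence, with a constant independent of $R$. Since $\eta>1/2$, a large fixed $R$ gives a contradiction.
\end{proof}

\begin{theorem}\label{t:maj}
We have $\Nn(\psi_{\zeta,t})\lesssim\tau(\zeta,t)^2$, uniformly for $\zeta\in\partial D$ and $0<t\le1$.
\end{theorem}

\begin{proof}
Put $q(t)=\Nn(\psi_{\zeta,t})/\tau(\zeta,t)^2$. Then $q(1)\lesssim1$, and $q(t/R)\le Rq(t)$ for $R\ge1$. As $t$ decreases, the minimizing index in \eqref{e:tau} can only decrease.

We construct a decreasing sequence starting from $t=1$. If the hypothesis of Lemma~\ref{l:step} fails at $t$, we pass to $t/2$. This happens a bounded number of times, since the index changes at most $m-2$ times. In case (ii) of the lemma we pass to $t/R$. Then $q$ does not increase, because
\[
\tau(\zeta,t/R)^2=R^{-2/k}\tau(\zeta,t)^2\ge R^{-1/2}\tau(\zeta,t)^2.
\]
In case (i) we have $q(t')\lesssim q(t)$ for all $t'\le t$, and we stop. So $q$ is uniformly bounded on the sequence. Consecutive terms have ratio at most $R_0$, and the theorem follows.
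\end{proof}

\section{A Cousin problem with bounds on derivatives}\label{s:jet}

In this section $(z_1,z_2)$ are unitary coordinates, $\partial^\gamma$ denotes a holomorphic derivative, and $1_1=(1,0)$, $1_2=(0,1)$. Constants may depend on the data.

\begin{definition}
Let $b$ be a weight and $k\ge1$. A family $v=(v_\gamma)_{|\gamma|\ge k}$ of smooth functions on $D$ has \emph{defect $b$} if there are constants $C_\gamma$, and functions $h_x\in\Oh(B_x)$ for $x\in D$, such that
\[
|v_\gamma-\partial^\gamma h_x|+\|d(v_\gamma-\partial^\gamma h_x)\|\le C_\gamma\,b\,\delta^{-|\gamma|}\quad\text{on }B_x.
\]
\end{definition}

Under a unitary change of coordinates we transform the $v_\gamma$ like derivatives. The defect is unchanged by this, and also by subtracting $(\partial^\gamma H)$ with $H\in\Oh(D)$. If $v$ has defect $b$, then
\begin{equation}\label{e:j1}
\|\db v_\gamma\|\lesssim b\,\delta^{-|\gamma|},\qquad\Big|dv_\gamma-\sum_jv_{\gamma+1_j}dz_j\Big|\lesssim b\,\delta^{-|\gamma|-1}.
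\end{equation}
Cauchy's estimates for $h_x$ also give the following implication on $D$:
\begin{equation}\label{e:j2}
|v_\gamma|\lesssim b\,\delta^{-|\gamma|}\ \Longrightarrow\ |v_{\gamma'}|+\|dv_{\gamma'}\|\lesssim b\,\delta^{-|\gamma'|}\ \text{ for all }\gamma'\ge\gamma.
\end{equation}

\begin{theorem}\label{t:jet}
Let $a\ge\delta^2$ be a weight, and let $(v_\gamma)_{|\gamma|\ge1}$ have defect $a$. There is $H\in\Oh(D)$ such that, for $|\gamma|=1$ and $\delta(x)<s_0$,
\[
|v_\gamma-\partial^\gamma H|(x)\lesssim1+\int_{\delta(x)}^{s_0}a(x_s)\frac{ds}{s^2}.
\]
\end{theorem}

\begin{proof}
We subtract the derivatives of finitely many global holomorphic functions from $v$, keeping the name $v$ each time.

\emph{Step 1: polynomial growth.} Put $\omega=\sum v_{1_j}dz_j$. By \eqref{e:j1}, $d\omega$ has polynomial growth. In the collar coordinates $(x_0,s)$ put $Y=-\int_s^{s_0}\omega(\partial_s)\,ds$. The form $\omega-dY$ has no $ds$ component, and its $s$-derivative is the contraction of $d\omega$ with $\partial_s$. So it has polynomial growth. Cut off $Y$ away from $\partial D$ to obtain a smooth function on $D$.

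By Lemma~\ref{l:dbar} there is $Y'$ of polynomial growth such that $H=Y-Y'$ is holomorphic. On a Euclidean ball of radius $\approx\delta(x)$ about $x$, the oscillation of $H-h_x$ is polynomially bounded. Hence so is $dH-\omega$. After subtracting the derivatives of $H$, \eqref{e:j2} gives an integer $q>0$ with $a\lesssim\delta^{-q}$ and $|v_\gamma|\lesssim\delta^{-q-|\gamma|}$ for all $\gamma$.

\emph{Step 2: derivatives of high order.} We claim that there is $M\ge2$ with the following property. Let $-q\le\sigma\le2$, and put
\[
b=a+\delta^\sigma,\qquad b'=a+\delta^{\sigma+1/m}.
\]
If $|v_\gamma|\lesssim b\delta^{-M}$ for all $|\gamma|=M$, then one more subtraction gives the same bound with $b'$ in place of $b$.

Choose finitely many cut-off functions $\chi$ whose sum is $1$ near $\partial D$. Each is supported in a ball $U_1$, where $U_j$ denotes the ball of radius $j\varepsilon$ about some boundary point. For a given $\chi$, choose the coordinates so that $e=(0,1)$ is the outer normal at that point. We take $\varepsilon$ so small that
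\[
\delta(x-se)\approx\delta(x)+s\qquad(x\in D\cap U_6,\ 0\le s\le\varepsilon).
\]
A path of Bergman length $n$ starting at $x$ has Euclidean length $\lesssim n(e^{Cn}\delta(x))^{1/m}$. So for large $L$, the weight $E=e^{-L\rho(\cdot,D\cap U_1)}$ is $O(\delta^{q+l_0+3})$ outside $U_2$. Choose $M$ so large that Lemma~\ref{l:dbar} applies to all the weights $b'E$. We also require
\begin{equation}\label{e:seg}
b'(x-s'e)\le\Big(\frac{\delta(x)+s'}{\delta(x)+s}\Big)^{M-1}b'(x-se)\qquad(0\le s\le s'\le\varepsilon)
\end{equation}
for $x\in D\cap U_6$. This holds for large $M$ because $\|e\|\lesssim1/\delta$.

Since $\|d\chi\|\lesssim\delta^{1/m}$, we have $\delta^M\|\db(\chi v_{(0,M)})\|\lesssim b'E$. Lemma~\ref{l:dbar} gives $G\in\Oh(D)$ with
\[
\delta^M|G-\chi v_{(0,M)}|\lesssim b'E.
\]
On $D\cap U_6$ put
\[
F(x)=\frac1{(M-1)!}\int_0^\varepsilon s^{M-1}G(x-se)\,ds.
\]
Integration by parts gives $\partial_2^MF=G+O(1)$. Outside $U_2$ we have $|G|\lesssim\delta^{l_0+3-M}$. By Cauchy's estimates, the derivatives of $F$ up to order $l_0+2$ are therefore bounded on $D\cap(U_6\setminus U_4)$.

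Let $\chi_1\in C_0^\infty(U_6)$ equal $1$ on $U_5$. By \eqref{e:kohn} there is $g\in C^2(\overline D)$ such that $H_\chi=\chi_1F-g$ is holomorphic. The holomorphic functions $H_\chi-F$ on $D\cap U_5$ and $H_\chi$ on $D\setminus\overline U_4$ have bounded second derivatives. Put
\[
\tilde v_\gamma=\chi v_\gamma-\partial^\gamma H_\chi,\qquad|\gamma|\ge M.
\]
Since $b'\ge\delta^2$, Cauchy's estimates give $|\tilde v_{(0,M)}|\lesssim b'\delta^{-M}$ on $D$. Outside $U_5$ they give this bound for all $\tilde v_\gamma$ with $|\gamma|=M$.

The family $\tilde v$ has defect $b'$, with local functions $\chi(x)h_x-H_\chi$. Indeed, $|\chi-\chi(x)|+\|d\chi\|\lesssim\delta^{1/m}$ on $B_x$, and \eqref{e:j2} applies to $v$ with the weight $b$. Applying \eqref{e:j2} to $\tilde v$, we get $|\tilde v_{\gamma+(0,M)}|\lesssim b'\delta^{-2M}$ for $|\gamma|=M$.

Now let $x\in D\cap U_5$, and consider the segment from $x-\varepsilon e$ to $x$. Its first endpoint lies in a fixed compact subset of $D$. Suppose that $|\gamma'|\ge M$ and that $|\tilde v_{\gamma'+1_2}|\lesssim b'\delta^{-|\gamma'|-1}$ on the segment. Integrating \eqref{e:j1} and using \eqref{e:seg}, we get $|\tilde v_{\gamma'}|\lesssim b'\delta^{-|\gamma'|}$ on the segment. After $M$ such integrations, $|\tilde v_\gamma|\lesssim b'\delta^{-M}$ for all $|\gamma|=M$. Summing over the functions $\chi$ proves the claim.

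\emph{Step 3: first derivatives.} Starting from $\sigma=-q$, finitely many applications of Step 2 give $|v_\gamma|\lesssim a\delta^{-M}$ for $|\gamma|=M$. We integrate \eqref{e:j1} along the normal lines. Descending induction and Fubini's theorem give
\[
|v_\gamma(x)|\lesssim1+\int_{\delta(x)}^{s_0}a(x_s)s^{-|\gamma|-1}ds,\qquad1\le|\gamma|<M.\qedhere
\]
\end{proof}

\section{Divisors on domains of finite type}\label{s:proof}

In this section we prove Theorem~\ref{t:main}. Constants may depend on $u$ unless we say otherwise. Put $t_i=\delta(p_i)$, $\tau_i=\tau(p_i)$ and
\[
\mu_i=\int_{\Pi_1}\Delta(u\circ\Phi_{p_i}),\qquad\kappa_i=\tau_i^{-2}\int_{\Phi_{p_i}(\Pi_1)}\Delta u.
\]
We have $|\partial_Z\Phi_{p_i}|\approx\tau_i$ and $|\partial_W\Phi_{p_i}|\approx t_i$, and the real Jacobian of $\Phi_{p_i}$ is $\approx t_i^2\tau_i^2$. Hence
\begin{equation}\label{e:mass}
\sum_i\kappa_i\tau_i^2<\infty,\qquad\int_{\Pi_1}(u\circ\Phi_{p_i})_{W\overline W}\lesssim\kappa_i,\qquad\mu_i\lesssim(\tau_i/t_i)^2\kappa_i.
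\end{equation}
In particular $\mu_i+\kappa_i\lesssim t_i^{-2}$.

\begin{lemma}\label{l:loc}
There is a holomorphic function $h_i$ on $\Phi_{p_i}(\Pi_{1/4})$ such that the mean of $|\partial u-dh_i|$ over this set is $\lesssim\sqrt{\mu_i\kappa_i}/t_i$.
\end{lemma}

\begin{proof}
Put $\tilde u=u\circ\Phi_{p_i}$. On $\Pi_1$, the measures $\db\tilde u_Z$ and $\db\tilde u_W$ have mass $\lesssim\mu_i$. The second also has mass $\lesssim\sqrt{\mu_i\kappa_i}$, by \eqref{e:mass} and the Cauchy--Schwarz inequality for the positive current $i\partial\db\tilde u$. We regularize and use the $L^1$ estimate for $\db$ on a ball \cite{Ke}. This gives $G_1,G_2\in\Oh(\Pi_{1/2})$ with
\[
\int_{\Pi_{1/2}}|\tilde u_Z-G_1|\lesssim\mu_i,\qquad\int_{\Pi_{1/2}}|\tilde u_W-G_2|\lesssim\min(\mu_i,\sqrt{\mu_i\kappa_i}).
\]
The holomorphic function $\partial_WG_1-\partial_ZG_2$ equals $\partial_W(G_1-\tilde u_Z)-\partial_Z(G_2-\tilde u_W)$. So it is $O(\mu_i)$ on $\Pi_{1/4}$. Therefore
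\[
h=\int_0^ZG_1(\cdot,0)+\int_0^WG_2(Z,\cdot)
\]
satisfies $h_W=G_2$ and $h_Z=G_1+O(\mu_i)$ there. Put $h_i=h\circ\Phi_{p_i}^{-1}$. Since $|dZ|\lesssim1/\tau_i$ and $|dW|\lesssim1/t_i$, the mean in question is $\lesssim\mu_i/\tau_i+\sqrt{\mu_i\kappa_i}/t_i$. By \eqref{e:mass}, the second term dominates the first.
\end{proof}

\subsection{A barrier}
In this subsection, sums run over the indices with $t_i<s_0$. Let $\zeta_i$ be the boundary point nearest to $p_i$, and put
\[
\Lambda_i=(t_i+J_{\zeta_i})^{1/m}+B\delta^{1/m}.
\]
By Lemma~\ref{l:J}, $\|d(t_i+J_{\zeta_i})^{1/m}\|\lesssim\delta^{1/m}$. So we can fix $B$, depending only on $D$, such that $s\frac d{ds}\Lambda_i(x_s)\ge s^{1/m}$ on every normal line. For $0<\varepsilon<1$ put
\begin{align*}
\Psi_0&=\sum\kappa_it_i^2\Lambda_i^{-2m},\qquad\Psi=\Psi_0-\delta^{1/m}+\varepsilon\delta^{-5},\\
\beta&=\delta^{1/m}\sum\kappa_it_i^2\Lambda_i^{-2m-1}+\delta^{1/m}+\varepsilon\delta^{-5}.
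\end{align*}
We have $t_i^2\Lambda_i^{-2m}\le\psi_{\zeta_i,t_i}$ and $\tau(\zeta_i,t_i)\approx\tau_i$. Theorem~\ref{t:maj} and \eqref{e:mass} give
\begin{equation}\label{e:finite}
\Nn(\Psi_0)<\infty,
\end{equation}
and the series converge locally uniformly. The following estimates are checked term by term and are uniform in $\varepsilon$:
\begin{gather}
\|d\Psi\|\lesssim\beta,\qquad-s\frac d{ds}\Psi(x_s)\gtrsim\beta(x_s),\label{e:b1}\\
\beta(y)\le e^{C_1\rho(x,y)}\beta(x),\qquad\beta(x_s)\le\Big(\frac s{\delta(x)}\Big)^{1/4}\beta(x)\quad\text{for }s\ge\delta(x).\label{e:b2}
\end{gather}
Here $C_1$ depends only on $D$, and we have used $m\ge4$. Since $\Lambda_i(p_i)\approx t_i^{1/m}$, we also have
\begin{equation}\label{e:b3}
\kappa_i\lesssim\beta(p_i).
\end{equation}
This holds for the finitely many indices with $t_i\ge s_0$ as well, because $\beta\ge\delta^{1/m}$.

\subsection{Normalization of $u$}
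If $V\ge0$ is superharmonic on $\Pi_4$, then $\int_{\Pi_2}V$ and the mass of $-\Delta V$ on $\Pi_1$ are both $\lesssim\inf_{\Pi_1}V$. We apply this in a chain of charts along a path. We obtain constants $C_0,C_2$, depending only on $D$, with the following property. If $V\ge0$ is plurisuperharmonic on $\{\rho(y,\cdot)<n+C_0\}$ and $\rho(y,p_i)\le n$, then
\begin{equation}\label{e:harnack}
\int_{\Pi_1}-\Delta(V\circ\Phi_{p_i})\lesssim e^{C_2n}V(y).
\end{equation}

Fix $A\ge C_1+C_2$ such that $\delta^{-2}$ is an $A$-weight. Put
\[
a=\delta^2+\sup_i\sqrt{\mu_i\kappa_i}\,e^{-A\rho(\cdot,p_i)},\qquad v_\gamma=\sum_i\theta_i\partial^\gamma h_i\quad(|\gamma|\ge1).
\]
Then $a$ is a weight and $a\lesssim\delta^{-2}$. For $x\in D$ let $h_x=h_i$, where $i$ is any index with $x\in\operatorname{supp}\theta_i$. Lemma~\ref{l:loc} and Cauchy's estimates for $dh_i-dh_j$ show that $v$ has defect $a$.

Take $H$ from Theorem~\ref{t:jet} and put $U=u-2\re H$. On $B_x$ we have $U=(u-2\re h_x)+2\re(h_x-H)$, where
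\begin{gather}
\frac1{\operatorname{vol}B_x}\int_{B_x}|d(u-2\re h_x)|\lesssim\frac{a(x)}{\delta(x)},\label{e:rough}\\
|dh_x-dH|(y)\lesssim1+\frac{a(y)}{\delta(y)}+\int_{\delta(y)}^{s_0}a(y_s)\frac{ds}{s^2}\qquad(y\in B_x,\ \delta(y)<s_0).\label{e:hol}
\end{gather}
So the mean of $|dU|$ over $B_x$ is $O(\delta^{-3})$. Its mean over the Euclidean ball of radius $cs$ about $x_s$ is therefore $O(s^{-5})$. We differentiate the means of $U$ over these balls in $s$, and use the sub-mean value inequality. This gives
\begin{equation}\label{e:crude}
U\le C\delta^{-4}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $K\ge1$. By \eqref{e:crude}, $U-K\Psi\to-\infty$ at $\partial D$. So this function attains its maximum at some $x\in D$. We claim that $\delta(x)\ge s_0/2$ if $K$ is large enough, independently of $\varepsilon$. Granting this, we have $U\le K\Psi+C$ with $C$ independent of $\varepsilon$. Letting $\varepsilon\to0$ gives $U\le K\Psi_0+C$, and the theorem follows from \eqref{e:finite}.

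Suppose that $d=\delta(x)<s_0/2$, and put $\beta_0=K\beta(x)$. From now on, constants are independent of $K$, $\varepsilon$ and $x$. The maximum property says that
\begin{equation}\label{e:max}
U(y)\le U(x)+K(\Psi(y)-\Psi(x)),\qquad y\in D.
\end{equation}

\emph{Step 1: bounds for the masses $\mu_i$.} Let $d\le s\le s_0$ and $T=s/d$. The function $\Psi$ decreases along the segment from $x$ to $x_s$. By \eqref{e:b1}, \eqref{e:b2} and \eqref{e:max},
\begin{equation}\label{e:up}
U\le U(x)+C\beta_0T^{1/4}e^{C_1n}
\end{equation}
at all points within Bergman distance $n$ of this segment.

Consider the points $x_0-\lambda\nu$, where $\lambda\in\C$ lies in the sector
\[
\Sigma=\{d/2\le|\lambda|\le2s,\ |\arg\lambda|\le2\pi/5\}.
\]
Since $s_0$ is small, $\delta\approx|\lambda|$ at these points. So they lie within bounded distance of the segment. Hence $V=U(x)+C\beta_0T^{1/4}-U$ is a nonnegative superharmonic function of $\lambda\in\Sigma$. Let its minimum on the arc $|\lambda|=2s$ be attained at the point $y\in D$. The function $\re\lambda^{5/4}-(d/2)^{5/4}$ is at most $(2s)^{5/4}$ on this arc, and is nonpositive on the rest of $\partial\Sigma$. The minimum principle, applied at $\lambda=d$, gives $V(y)\lesssim T^{5/4}V(x)$. Thus
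\[
U(y)\ge U(x)-C\beta_0T^{3/2},\qquad\rho(y,x_s)\lesssim1.
\]

Fix $i$ and put $n=\rho(x_s,p_i)$. By \eqref{e:up} we may apply \eqref{e:harnack} to the function $U(x)+C\beta_0T^{1/4}e^{C_1n}-U$, with a suitable $C$. Using also \eqref{e:b2} and \eqref{e:b3}, we get
\[
\mu_i\lesssim\beta_0T^{3/2}e^{(C_1+C_2)n},\qquad\kappa_i\lesssim K^{-1}\beta_0T^{1/4}e^{C_1n}.
\]
By the choice of $A$, it follows that $a(x_s)\lesssim s^2+K^{-1/2}\beta_0(s/d)^{7/8}$. Since $7/8<1$ and $\beta_0\ge Kd^{1/m}$, we conclude that
\begin{equation}\label{e:small}
d+a(x)+d\int_d^{s_0}a(x_s)\frac{ds}{s^2}\lesssim K^{-1/2}\beta_0.
\end{equation}

\emph{Step 2: comparison of two means.} Fix a small $c_1>0$ such that $\Phi_x(\Pi_{c_1})-s\nu\subset B_x\cap\Phi_x(\Pi_1)$ for $0\le s\le c_1d$. For $0<c_2<c_1/2$, let $\mathcal M(s)$ be the mean of $U(\Phi_x(\cdot)-s\nu)$ over $\Pi_{c_2}$. By plurisubharmonicity, $\mathcal M(0)\ge U(x)$.

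Put $x'=x-c_1d\nu$. By \eqref{e:b1}, $\Psi(x')\le\Psi(x)-2c_3\beta(x)$ for some constant $c_3>0$. By Cauchy's estimates in the chart $\Phi_x$, the set $\Phi_x(\Pi_{c_2})-c_1d\nu$ lies within Bergman distance $Cc_2$ of $x'$. Fix $c_2$ so small that $\Psi\le\Psi(x)-c_3\beta(x)$ on this set. Then \eqref{e:max} gives
\[
\mathcal M(0)-\mathcal M(c_1d)\ge c_3\beta_0.
\]

On the other hand, by \eqref{e:rough} the term $u-2\re h_x$ contributes $O(a(x))$ to this difference. The term $2\re(h_x-H)$ is pluriharmonic, so it contributes the difference of its values at $x$ and $x'$. We estimate this difference by \eqref{e:hol}. In view of \eqref{e:small}, we obtain
\[
c_3\beta_0\lesssim K^{-1/2}\beta_0.
\]
This is impossible for large $K$. The claim follows, and with it the theorem.
\end{proof}

\section{Divisors on a domain of infinite type}\label{s:ex}

We now prove Theorem~\ref{t:ex}. The example is a Hartogs domain whose weight has many deep wells. This device is due to Sibony \cite{Si1,Si2}; see also \cite{Be2}. A phenomenon related to Lemma~\ref{l:bdd} below was found by Edigarian \cite{Ed} on domains of finite type in dimension at least four.

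Let $\vartheta$ be a smooth convex function on $\mathbb R$ which is constant on $(-\infty,0]$ and satisfies $\vartheta(s)=s$ for $s\ge1$. For $j\ge1$ put
\[
K_j=\lceil j^{1/3}\rceil+1,\qquad n_j=K_j^2,\qquad\varepsilon_1=1,\qquad\varepsilon_{j+1}=\varepsilon_j/K_j.
\]
For $z\in\C$ put
\[
\ell_j(z)=\frac1{n_j}\log|1-(2^jz)^{n_j}|,\qquad\phi_j=\vartheta(\ell_j+K_j)-K_j,\qquad\phi=\sum_j\varepsilon_j\phi_j.
\]
Let $X_j$ be the set of the $n_j$ poles of $\ell_j$. Since $n_jK_j=O(j)$, the set $\{\ell_j\ge-K_j\}$ has distance at least $e^{-Cj}$ from $X_j$. So on each compact set the $C^l$ norm of $\phi_j$ is at most $e^{C_lj}$. The numbers $\varepsilon_j$ decrease faster than any exponential. Hence $\phi$ is smooth and subharmonic, and $\phi(0)=0$.

Let $\chi\ge0$ be a smooth convex function with $\chi=0$ on $(-\infty,1]$ and $\chi(4)=1$. Put
\[
D=\{(z,w)\in\C^2:\ |w|^2e^{2\phi(z)}+\chi(|z|^2)<1\}.
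\]
The defining function is plurisubharmonic, and its differential does not vanish on $\partial D$. So $D$ is a bounded smooth pseudoconvex domain. It is contractible, and over $|z|\le1$ it is given by $|w|<e^{-\phi(z)}$.

\begin{lemma}\label{l:bdd}
If $H\in\Oh(D)$ and $\re H$ is bounded below, then $H(0,t)$ is bounded for $0<t<1$.
\end{lemma}

\begin{proof}
For a suitable $C$, the function $G=\log(H+C)=\sum_kG_k(z)w^k$ has bounded imaginary part. It suffices to bound $G(0,t)$. Choose $\omega\in C_0^\infty((1/2,2))$ with $\sum_\lambda\omega(k/\lambda)=1$ for $k\ge1$, where $\lambda$ runs over $1,2,4,\dots$. Put
\[
G^\lambda=\sum_k\omega(k/\lambda)G_k(z)w^k.
\]
This is the convolution of $2i\im G$, over the rotations of $w$, with a kernel of uniformly bounded $L^1$ norm. So $|G^\lambda|\lesssim1$ on $D$. As a polynomial in $w$, $G^\lambda$ involves only degrees between $\lambda/2$ and $2\lambda$. The maximum principle gives
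\begin{equation}\label{e:bern}
|G^\lambda(z,w)|\lesssim\max(y^{\lambda/2},y^{2\lambda}),\qquad y=|w|e^{\phi(z)},\quad|z|\le1,\quad w\in\C.
\end{equation}

Choose $j$ with $1\le\lambda\varepsilon_j<K_j$, and consider the disc $|z|\le\frac32\,2^{-j}$. For $i<j$ we have $\phi_i=\ell_i$ on this disc. So $\sum_{i<j}\varepsilon_i\phi_i=\re h$, where $h$ is holomorphic and $h(0)=0$. For $i\ge j$ we have $\phi_i\le i-j+1$ and $\varepsilon_i\le2^{j-i}\varepsilon_j$. Hence
\[
\phi-\re h\le4\varepsilon_j\ \text{ on the disc},\qquad\phi-\re h\le(4-K_j)\varepsilon_j\ \text{ on }X_j.
\]
Put $g(z)=G^\lambda(z,te^{-h(z)})$. By \eqref{e:bern}, $|g|\lesssim e^{8K_j}$ on the disc and $|g|\lesssim e^{-K_j/2}$ on $X_j$. The mean of $g$ over $X_j$ involves only the Taylor coefficients whose order is a multiple of $n_j$. By Cauchy's estimates, it differs from $g(0)$ by $O((2/3)^{n_j}e^{8K_j})$. Therefore
\[
|G^\lambda(0,t)|=|g(0)|\lesssim e^{-K_j/2}.
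\]
Each $j$ corresponds to at most $1+\log_2K_j$ values of $\lambda$. So these bounds have a finite sum.
\end{proof}

\begin{lemma}\label{l:dir}
There is $F\in\Oh(D)$ such that $F(0,0)=0$, $\int_D|dF|^2<\infty$, and $\re F(0,t)\to\infty$ as $t\uparrow1$.
\end{lemma}

\begin{proof}
By the Ohsawa--Takegoshi theorem \cite{OT}, there are holomorphic functions $g_k$ on $\{|z|<3\}$ with $g_k(0)=1$ and $\int|g_k|^2e^{-2k\phi}\lesssim1$. Since $\phi$ is Lipschitz there, Cauchy's estimates on discs of radius $1/k$ give $\int_{|z|<2}|g_k'|^2e^{-2k\phi}\lesssim k^2$. The forms $d(g_kw^k)$ are orthogonal in $L^2(D)$, and
\[
\int_D|d(g_kw^k)|^2\lesssim\int_{|z|<2}\big(k|g_k|^2+k^{-1}|g_k'|^2\big)e^{-2k\phi}\lesssim k.
\]
So $F=\sum_{k\ge2}g_k(z)w^k/(k\log k)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ex}]
Let $F$ be as in Lemma~\ref{l:dir}. By the coarea formula, the area of $\{F=s\}$ is an integrable function of $s\in\C$. We sum over the translates of $s$ by $2\pi i\mathbb Z$ and use Sard's theorem. It follows that for almost every $c\in\C$, the set $V_c=\{e^F=c\}$ is smooth and of finite area, and $e^F-c$ vanishes simply on it.

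Let $Q=\{2\le|c|\le3\}$. For a probability measure $\sigma$ on $Q$ put $u_\sigma=\int\log|e^F-c|\,d\sigma(c)$. For $N\in\mathbb N$, let $\mathcal P_N$ be the set of those $\sigma$ for which $u_\sigma\le\re H$ for some $H\in\Oh(D)$ with $|H(0,0)|\le N$. This set is convex.

It is also weakly closed. Indeed, let $\sigma_n\in\mathcal P_N$ tend to $\sigma$, with corresponding functions $H_n$. Then $u_{\sigma_n}\to u_\sigma$ in $L^1_{\rm loc}$. Since $u_{\sigma_n}(0,0)\ge0$, the nonnegative superharmonic functions $\re H_n-u_{\sigma_n}$ are at most $N$ at the origin. So they are bounded in $L^1_{\rm loc}$. Hence a subsequence of $H_n$ converges, and its limit shows that $\sigma\in\mathcal P_N$.

Let $E_N$ be the closed set of those $c\in Q$ whose Dirac mass lies in $\mathcal P_N$. Suppose that $E_N$ has positive area. Then the normalized area measure of $E_N$ belongs to $\mathcal P_N$. Its logarithmic potential is at least $\log^+|\cdot|-C$. So there is $H\in\Oh(D)$ with
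\[
\re H\ge\max(\re F,0)-C.
\]
This contradicts Lemmas~\ref{l:bdd} and~\ref{l:dir}. Thus $\bigcup_NE_N$ has area zero.

Choose $c\in Q\setminus\bigcup_NE_N$ with the properties in the first paragraph. Since $D$ is contractible, every function with divisor $V_c$ has the form $(e^F-c)e^{-H}$. If such a function were bounded, then $c$ would belong to some $E_N$. So $V=V_c$ has the required properties.
\end{proof}

\end{document}
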